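\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\lten}{\otimes^{\mathbf L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Que}[prop]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Recollements with and without stratifying ideals}
\end{center}
\begin{center}
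Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} Angeleri H\"ugel, Koenig, Liu and Yang characterised the recollements of derived module categories that are equivalent to stratifying ones by a tilting complex with two properties. A characterisation in terms of the gluing functor is given here, and the rings for which the second property is redundant are determined. Non-stratifying recollements are shown to occur already for algebras with two simple modules. Finally, an algebra of finite global dimension is constructed that is not derived simple, although no ring derived equivalent to it has a non-trivial stratifying ideal.\\
{\sc MSC 2020 classification:} 16E35, 18G80.\\
{\sc Key words:} Recollement, stratifying ideal, silting complex, derived simple algebra.
\end{quote}

\section{Introduction}

A recollement in the sense of Beilinson, Bernstein and Deligne \cite{BBD},
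\[
\xymatrix@C=4pc{\cd(B)\ar[r]|{i_*}&\cd(A)\ar@<2ex>[l]^{i^!}\ar@<-2ex>[l]_{i^*}\ar[r]|{j^*}&\cd(C),\ar@<2ex>[l]^{j_*}\ar@<-2ex>[l]_{j_!}}
\tag{$R$}
\]
presents the derived category of a ring $A$ as being glued from those of two rings $B$ and $C$. The prototype is due to Cline, Parshall and Scott \cite{CPS}. If $e\in A$ is an idempotent such that multiplication $Ae\lten_{eAe}eA\to AeA$ is an isomorphism, then the ideal $AeA$ is called \emph{stratifying}. It yields a \emph{stratifying recollement} with $B=A/AeA$ and $C=eAe$.

Xi asked whether derived equivalences can bring every recollement into this form. For finite dimensional hereditary algebras they can, by work of Psaroudakis and Vit\'oria \cite{PV}. Angeleri H\"ugel, Koenig, Liu and Yang gave a counterexample in general. They also proved \cite[Section 2.2]{AKLY} that, for arbitrary rings, $(R)$ is equivalent to a stratifying recollement if and only if there are tilting complexes $T_0$ over $C$ and $T$ over $A$ such that
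\begin{itemize}
\item[(T1)] $j_!(T_0)$ is a direct summand of $T$, and
\item[(T2)] $i^*(T)$ is exceptional.
\end{itemize}
Another criterion, in terms of glued tilting t-structures, is in \cite[Theorem C]{PV}. Both criteria require a tilting complex over the middle ring to be found.

\begin{Que}
Can one see from the outer terms of $(R)$, and from the way they are glued, whether $(R)$ is equivalent to a stratifying recollement?
\end{Que}

For Artin algebras, Theorem \ref{A} in Section 2 gives a criterion that involves only the outer rings and the gluing functor $i^!j_!$. For arbitrary rings a finiteness condition has to be added. The closest earlier result is due to Liu, Vit\'oria and Yang \cite[Section 4]{LVY}, who decide when a glued silting object is tilting. They assume finite global dimension and use the Serre functor, which is not available here.

The counterexample in \cite{AKLY} violates (T1), and it is observed there that (T2) can be dropped when $A$ is a finite dimensional algebra with two simple modules.

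\begin{Que}
When is condition (T2) redundant?
\end{Que}

Theorem \ref{B} in Section 3 gives a complete answer in terms of the left hand ring $B$, which may be arbitrary. The condition is redundant if and only if every silting complex over $B$ is tilting. Otherwise there is a recollement satisfying (T1) that is not even equivalent to one induced by a homological epimorphism.

The algebra in the counterexample of \cite{AKLY} has three simple modules. It does have a stratifying ideal, and the offending recollement is obtained by moving the stratifying one a single step along a ladder. This leaves room for weaker positive answers.

\begin{Que}
Is the answer to Xi's question positive for algebras with two simple modules? Is an algebra with a non-trivial recollement at least derived equivalent to one with a non-trivial stratifying ideal?
\end{Que}

Both parts are answered negatively in Section 4, by Theorems \ref{C} and \ref{D}. The algebra in Theorem \ref{D} has finite global dimension and three simple modules. So derived simplicity cannot be tested with stratifying ideals, even if the whole derived equivalence class is searched. Kalck \cite{Kalck} had shown that a stratification with all factors the ground field need not come from a quasi-hereditary algebra. In Theorem \ref{D} the failure occurs at the first step, and for every possible first step.

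Rings have a unit, modules are right modules unless specified otherwise, and $\cd(A)$ is the unbounded derived category. Over a field $k$, we put $D=\Hom_k(-,k)$.

\section{A characterisation by the gluing functor}

\subsection{Definitions and notations}

We write $\Hom^n(Y,Y')=\Hom(Y,Y'[n])$ for morphisms in a derived category, and $\cHom$ for complexes of homomorphisms. The subcategory $Y^\perp$ consists of all $Y'$ with $\Hom^*(Y,Y')=0$, and $\Tria Y$ is the localising subcategory generated by $Y$. A \emph{cocone} is a cone shifted by $[-1]$. An object $Y$ is \emph{exceptional} if $\Hom^n(Y,Y)=0$ for $n\ne0$. A compact generator is \emph{silting} if this holds for $n>0$, and \emph{tilting} if it is exceptional. Two recollements are \emph{equivalent} if there are triangle equivalences between their terms that commute with the six functors.

In $(R)$ we always put $X=j_!(C)$. The following facts are standard.
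\begin{itemize}
\item[(F1)] The object $X$ is compact and exceptional. The image of $j_!$ is $\Tria X$, and the image of $i_*$ is $X^\perp$. The functor $i^*$ preserves compact generators. If $Y\in\cd(B)$ is compact, then $Y\oplus Y[1]\cong i^*L$ for some compact $L$ \cite{Neeman}.
\item[(F2)] A compact exceptional object $X$ in the derived category of a ring or dg algebra defines a recollement with outer terms $X^\perp$ and $\cd(\End X)$. If $X^\perp$ has a tilting object, it is equivalent to the derived category of the endomorphism ring of that object. See \cite{Keller,NS,AKL}.
\item[(F3)] If $A$ is a finite dimensional algebra, so are $B$ and $C$, and their numbers of simple modules add up to that of $A$. If $A$ has finite global dimension, so do $B$ and $C$. See \cite[Propositions 2.14 and 6.5]{Ladders}.
\end{itemize}

\subsection{The characterisation}

Let $G=i^!j_!\colon\cd(C)\to\cd(B)$ be the \emph{gluing functor}. It defines two classes of $C$-modules,
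\[
\cx=\{Z\mid H^nG(Z)=0\text{ for all }n<0\},\qquad
\cy=\{Z\mid H^nG(Z)=0\text{ for all }n>1\}.
\]
Consider the following conditions.
\begin{itemize}
\item[(G1)] The class $\cy$ contains the injective modules, and $\cx$ contains every module $Z$ with $\Ext^1_C(Z,\cy)=0$.
\item[(G2)] There is a compact $K\in\cd(A)$ with $i^*K\cong B$ and $\Hom^n(X,K)=0=\Hom^n(K,X)$ for all $n>0$.
\end{itemize}
Note that (G1) forces $C\in\cx$.

\begin{thm}\label{A}
A recollement $(R)$ of arbitrary rings is equivalent to a stratifying one if and only if it satisfies {\rm(G1)} and {\rm(G2)} after $B$ and $C$ have been replaced by suitable derived equivalent rings. If $A$ is an Artin algebra, then {\rm(G2)} always holds.
\end{thm}

\begin{lem}\label{pos}
Let $K\in\cd(A)$ be compact with $\Hom^n(X,K)=0=\Hom^n(K,X)$ for $n>0$. Then $\Hom^n(K,j_!Z)=0$ for $n>0$ and $Z\in\cd^{\le0}(C)$. The map $\Hom^n(K,K)\to\Hom^n(i^*K,i^*K)$ is surjective for $n=0$ and bijective for $n>0$.
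\end{lem}

\begin{proof}
The objects $Z$ with $\Hom^{>0}(K,j_!Z)=0$ include $C$. They are closed under $[1]$, extensions and direct sums, so they include all of $\cd^{\le0}(C)$. Since $H^n(j^*K)=\Hom^n(X,K)$, this applies to $Z=j^*K$. Now apply $\Hom(K,-)$ to the triangle $j_!j^*K\to K\to i_*i^*K$.
\end{proof}

\begin{prop}\label{glue}
Let $K$ be as in {\rm(G2)}. Then $X\oplus K$ is silting. It is tilting if and only if {\rm(G1)} holds.
\end{prop}

\begin{proof}
An object of $(X\oplus K)^\perp$ has the form $i_*Y$ with $\Hom^*(B,Y)=0$, so it vanishes. By Lemma \ref{pos}, $X\oplus K$ is silting.

Put $U=j^*K\in\cd^{\le0}(C)$ and $h^n(Z)=\Hom^n(K,j_!Z)$. The triangle $j_!U\to K\to i_*B$ yields an exact sequence
\begin{equation}\label{les}
\cdots\to H^nG(Z)\to h^n(Z)\to\Hom^n(U,Z)\to H^{n+1}G(Z)\to\cdots.
\end{equation}
If $Z$ is a module, then $\Hom^n(U,Z)=0$ for $n<0$ and $h^n(Z)=0$ for $n>0$. Hence
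\[
\cx=\{Z\mid h^n(Z)=0\text{ for }n<0\},\qquad \cy=\{Z\mid \Hom^n(U,Z)=0\text{ for }n>0\}.
\]
The same triangle gives $\Hom^n(K,K)\cong h^n(U)$ for $n<0$. For injective $Z$ we have $\Hom^n(U,Z)=\Hom_C(H^{-n}U,Z)$. It follows that:
\begin{itemize}
\item[(i)] $\Hom^{<0}(K,X)=0$ if and only if $C\in\cx$;
\item[(ii)] $\Hom^{<0}(X,K)=0$ if and only if $U$ is a module, if and only if $\cy$ contains the injective modules;
\item[(iii)] if $U$ is a module, then $\Hom^{<0}(K,K)=0$ if and only if $U\in\cx$.
\end{itemize}
Assume (G1). Then $C\in\cx$, and $U$ is a module with $\Ext^1_C(U,\cy)=0$. So $U\in\cx$, and $X\oplus K$ is tilting.

Conversely, assume that $X\oplus K$ is tilting, and let $V$ be the left $C$-module $h^0(C)$. On modules, the functors $h^{-n}$ with $n\ge0$ form a homological $\delta$-functor. They commute with direct sums, and they vanish on free modules for $n>0$. Thus $h^{-n}=\Tor^C_n(-,V)$. Let $V^+=\Hom_{\mathbb Z}(V,\mathbb Q/\mathbb Z)$. Then $\cx$ consists of the modules $Z$ with $\Ext^{>0}_C(Z,V^+)=0$. Since $U\in\cx$, the module $V^+$ and all its cosyzygies lie in $\cy$. Therefore $\Ext^1_C(Z,\cy)=0$ implies $Z\in\cx$. Together with (ii), this is (G1).
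\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If (G1) and (G2) hold, then $T_0=C$ and $T=X\oplus K$ satisfy (T1) and (T2), by Proposition \ref{glue}. Conversely, a stratifying recollement satisfies (G2) with $K=A$. As $eA\oplus A$ is tilting, it satisfies (G1) too. Neither condition is affected by an equivalence of the middle term.

Now let $A$ be an Artin algebra. Choose a compact $L$ with $i^*L\cong B\oplus B[1]$. The groups $\Hom^n(X,L)$ and $\Hom^n(L,X)$ are finitely generated over the centre of $A$, and almost all of them vanish.

If $n>0$ is maximal with $\Hom^n(X,L)\ne0$, replace $L$ by the cone of a map $X^r[-n]\to L$ whose components generate this group. Since $X$ is exceptional, the new object satisfies $\Hom^{\ge n}(X,L)=0$. After finitely many steps, $\Hom^{>0}(X,L)=0$.

Next, if $n>0$ is maximal with $\Hom^n(L,X)\neq0$, replace $L$ by the cocone of a map $L\to X^r[n]$ whose components generate. The new object satisfies $\Hom^{\ge n}(L,X)=0$. It is an extension of the old one by $X^r[n-1]$, so the previous vanishing is preserved. None of these steps changes $i^*L$.

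We arrive at an object $L$ to which Lemma \ref{pos} applies. So $\End(L)\to\End(B\oplus B[1])$ is surjective. Since $\End(L)$ is an Artin algebra, the projection onto $B$ lifts to an idempotent. Its image $K$ satisfies (G2).
\end{proof}

\begin{rem}
The construction of $K$ by approximations is that of silting reduction \cite{AI,IY}. See \cite{LVY,SZ} for its use in recollements of bounded derived categories.
\end{rem}

\section{When exceptionality is redundant}

\begin{thm}\label{B}
The following statements are equivalent for a ring $B$.
\begin{itemize}
\item[(a)] Every silting complex over $B$ is tilting.
\item[(b)] Every recollement $(R)$ with left hand term $\cd(B)$ that satisfies {\rm(T1)}, for some tilting complexes $T_0$ and $T$, is equivalent to a stratifying one.
\item[(c)] Every recollement $(R)$ with left hand term $\cd(B)$ in which $j_!(C)$ is a projective module is equivalent to one induced by a homological epimorphism.
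\end{itemize}
If $B$ is a finite dimensional algebra, it suffices to test {\rm(b)} or {\rm(c)} on finite dimensional algebras $A$.
\end{thm}

Condition (a) holds for finite dimensional local or symmetric algebras \cite{AI}. It fails for the path algebra of the quiver $\bullet\to\bullet$.

The work lies in showing that (c) implies (a). So let $S$ be a silting complex over $B$ that is not tilting. We first realise $S$ as the image of a ring $\Lambda$ under a localisation. This step follows the idea of using endomorphism rings in Frobenius categories, as in \cite{KY}. Then we enlarge $\Lambda$ to a ring with so few tilting complexes that none of them can satisfy (T2).

\medskip
\emph{The ring $\Lambda$.} Represent $S$ by a complex of finitely generated projective modules in degrees $a,\dots,b$. Let $\Delta_j$ be the complex $B\xrightarrow{1}B$ in degrees $j$ and $j+1$. Put
\[
P=\Delta_a\oplus\dots\oplus\Delta_{b-1},\qquad M=S\oplus P,\qquad Q=\cHom_B(M,M).
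\]
Let $\Lambda=Z^0(Q)$ be the ring of chain endomorphisms of $M$, and let $e\in\Lambda$ be the projection onto $P$. Then $Q$ is a bounded complex of $\Lambda$-bimodules with $H^nQ=\Hom^n(S,S)$.

\medskip
\emph{The field $k$.} We choose a field $k$ and an operation $Y\mapsto Y^\flat$ on complexes.
\begin{itemize}
\item[(i)] If $B$ is a finite dimensional algebra, let $k$ be the ground field and $Y^\flat=Y$.
\item[(ii)] Otherwise, if some $H^nQ$ with $n<0$ has an element of prime order $p$, let $k=\mathbb F_p$ and let $Y^\flat$ be the cocone of $p\colon Y\to Y$.
\item[(iii)] In the remaining case, let $k=\mathbb Q$ and $Y^\flat=Y\otimes_{\mathbb Z}\mathbb Q$.
\end{itemize}
A subscript $k$ stands for $-\otimes_{\mathbb Z}k$ in cases (ii) and (iii), and has no effect in case (i). In each case the cohomology groups of $Y^\flat$ are $k$-vector spaces. If $Y$ has no cohomology in negative degrees, neither has $Y^\flat$. By the choice of $k$, the complex $Q^\flat$ does have cohomology in a negative degree.

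\medskip
\emph{The ring $\Gamma$.} Let $\Theta=k[s,t]/(s^2,t^2)$, and let $Z$ be the $\Lambda$-bimodule $D(\Lambda_k)$. Put $U=Z\otimes_k\Theta/(t)$ and $V=\Theta/(s)\otimes_kZ$. Since $\Theta/(t)\lten_\Theta\Theta/(s)=k$, we have $U\lten_\Theta V=U\otimes_\Theta V=Z\otimes_kZ$. Define
\[
\Gamma=\begin{pmatrix}\Lambda\ltimes(U\otimes_\Theta V)&U\\V&\Theta\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad g=\begin{pmatrix}e&0\\0&1\end{pmatrix}.
\]
The product $U\times V\to U\otimes_\Theta V$ is the canonical map, $VU=0$, and $U\otimes_\Theta V$ acts as zero on $U$ and $V$. By construction, $\Gamma f\Gamma=\Gamma f\lten_\Theta f\Gamma$ and $\Gamma/\Gamma f\Gamma=\Lambda$. In particular, $\Gamma$ acts on $M$ and on $Q$. In case (i), $\Gamma$ is finite dimensional.

\begin{lem}\label{real}
There is a recollement of $\cd(\Gamma)$ by $\cd(B)$ and $\cd(g\Gamma g)$ with $j_!(g\Gamma g)=g\Gamma$, $i^*=-\lten_\Gamma M$ and $i_*=\cHom_B(M,-)$.
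\end{lem}

\begin{proof}
For $n>0$, the right $\Lambda$-module $Q^{-n}$ is the direct sum of the modules $\Hom_B(M^j,M^{j-n})$ with $a<j\le b$. Now $\Hom_B(M^j,B)$ is the module of chain maps $M\to\Delta_{j-1}$, which is a direct summand of $e\Lambda$. So $Q^{-n}$ is a summand of a finite sum of copies of $e\Lambda$. Since $H^{>0}Q=0$, the cone of $\Lambda\to Q$ is quasi-isomorphic to the complex $\cdots\to Q^{-2}\to Q^{-1}$. It therefore lies in $\Tria e\Lambda$.

The ideal $\Gamma f\Gamma$ lies in $\Tria f\Gamma$, and $e\Lambda=e\Gamma/e\Gamma f\Gamma$. Hence the cone of $\Gamma\to Q$ lies in $\Tria g\Gamma$.

The adjoint functors $\Phi=-\lten_\Gamma M$ and $\Psi=\cHom_B(M,-)$ preserve direct sums, and $\Gamma\to Q$ is the unit at $\Gamma$. So the cone of every unit $Y\to\Psi\Phi Y$ lies in $\Tria g\Gamma$. Since $gM=P$ is contractible, $\Psi$ takes values in $(g\Gamma)^\perp$. Thus the unit is invertible on $(g\Gamma)^\perp$. As $S$ generates $\cd(B)$, the functor $\Psi$ reflects isomorphisms, so the counit is invertible too. Hence $\Psi\colon\cd(B)\to(g\Gamma)^\perp$ is an equivalence, and (F2) applies.
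\end{proof}

The next proof adapts the familiar socle argument for tilting complexes over local algebras, compare \cite{RZ}.

\begin{lem}\label{rigid}
There is no tilting complex $T$ over $\Gamma$ such that $i^*T$ is exceptional.
\end{lem}

\begin{proof}
Let $T$ be a tilting complex, given as a bounded complex of finitely generated projective modules. For a complex $Y$ of $\Gamma$-bimodules put $[Y]=\cHom_\Gamma(T,T\otimes_\Gamma Y)$. This functor is exact, preserves quasi-isomorphisms and commutes with $\flat$. We have $H^n[\Gamma]=\Hom^n(T,T)$ and $H^n[Q]=\Hom^n(i^*T,i^*T)$.

Choose a complex $T'$ of finitely generated projective $\Gamma_k$-modules that is homotopy equivalent to $T\otimes_\Gamma\Gamma_k$ and lies in degrees $c,\dots,d$, with $d-c$ minimal. If $H$ is a $\Gamma_k$-bimodule, then $[H]\simeq\cHom_{\Gamma_k}(T',T'\otimes_{\Gamma_k} H)$ has no cohomology below degree $c-d$. So $H^{c-d}[-]$ is left exact on such bimodules. Moreover, if $Y$ is bounded and $H$ is the lowest cohomology of $Y^\flat$, in degree $r$, then truncation gives
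\begin{equation}\label{low}
H^{r+c-d}([Y]^\flat)\cong H^{c-d}[H].
\end{equation}

\emph{Claim: $c=d$.} The ring $\Gamma_k$ has a nilpotent ideal $\mathfrak n$ with quotient $\Sigma=\Lambda_k\times k$. It annihilates, on both sides, the ideal
\[
I=\begin{pmatrix}Z\otimes_kZ&Z\otimes s\\t\otimes Z&k\,st\end{pmatrix}
\]
of $\Gamma$. As a bimodule, $I\cong D\Sigma\otimes_kD\Sigma$. Put $\bar T=T'\otimes_{\Gamma_k}\Sigma$ and $\bar T^\vee=\cHom_\Sigma(\bar T,\Sigma)$. Then
\[
[I]\simeq D(\bar T^\vee)\otimes_kD(\bar T).
\]
Suppose $c<d$. By minimality, the first differential of $T'$ is not a split monomorphism, and the last one is not surjective. Since $\mathfrak n$ is nilpotent, the same holds for $\bar T$. So $H^{-c}(\bar T^\vee)$ and $H^d(\bar T)$ are non-zero, and therefore $H^{c-d}[I]\ne0$.

The ideal $I$ embeds into $H^0(\Gamma^\flat)$, which is the lowest cohomology of $\Gamma^\flat$. By left exactness and \eqref{low}, $[\Gamma]^\flat$ has cohomology in the negative degree $c-d$. Then $[\Gamma]$ has cohomology in a negative degree, which is impossible for a tilting complex. This proves the claim.

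Since $T'$ generates $\cd(\Gamma_k)$, it is a shifted progenerator. So $H^0[H]\ne0$ for every non-zero $\Gamma_k$-bimodule $H$. Now \eqref{low} with $Y=Q$ shows that $[Q]^\flat$ has cohomology in a negative degree. Hence so does $[Q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (a) and (T1). Replacing $C$ by $\End(T_0)$, we may suppose that $X$ is a summand of $T$. Lemma \ref{pos} with $K=T$ shows that $i^*T$ is silting. By (a) it is exceptional, so (T2) holds. This proves (b).

Clearly (b) implies (c). Finally, if a recollement is equivalent to one induced by a homological epimorphism $A'\to B'$, then $A'$ corresponds to a tilting complex $T$ with $i^*T$ exceptional. So if (a) fails, Lemmas \ref{real} and \ref{rigid} show that (c) fails. The ring $\Gamma$ used there is finite dimensional if $B$ is.
\end{proof}

\section{Two counterexamples}

In this section $k$ is an arbitrary field.

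\subsection{Two simple modules}

By (F3), a finite dimensional algebra with one simple module has only trivial recollements. So the number two in the following result is optimal.

\begin{thm}\label{C}
There is a finite dimensional $k$-algebra $A$ with two simple modules and a recollement $(R)$ that is not equivalent to a stratifying one.
\end{thm}

\begin{proof}
Let $C=k\langle x,y\rangle/(x^2,xy,y^2)$, a local algebra with basis $1,x,y,yx$. Let $U$ be the two-dimensional right module with basis $u_0,u_1$, where $u_0x=u_0y=u_1$ and $u_1x=u_1y=0$. The left module $C/Cx$ has the free resolution $\cdots\xrightarrow{\cdot x}C\xrightarrow{\cdot x}C$. Hence $\Tor^C_{>0}(U,C/Cx)=0$. The map $\cdot y\colon C/Cx\to C$ is not injective, but it becomes injective after applying $U\otimes_C-$. Let
\[
V=\operatorname{cone}(C/Cx\xrightarrow{\cdot y}C)\oplus C .
\]
Then $V$ lies in degrees $-1$ and $0$, and $H^{-1}V\neq0$. But $U\lten_CV=U\otimes_CV$ has cohomology only in degree $0$.

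\emph{The recollement.} Form the dg algebra
\[
\Pi=\begin{pmatrix}k\ltimes(U\otimes_CV)&U\\V&C\end{pmatrix}
\]
with products defined as for $\Gamma$ above, so that $VU=0$. Let $K$ and $X$ be its first and second row. Then $\Hom^*(X,X)=C$, $\Hom^*(X,K)=U$ and $\Hom^*(K,K)=k\oplus(U\otimes_CH^0V)$ are concentrated in degree $0$, while $\Hom^*(K,X)=H^*V$.

There is a triangle $U\lten_CX\to K\to S$ in which $S\in X^\perp$ is one-dimensional. So $S=i_*i^*K$ is a compact generator of $X^\perp$, and $\Hom^*(S,S)=\Hom^*(K,S)=k$. By (F2), $\cd(\Pi)$ is a recollement of $\cd(k)$ and $\cd(C)$, with $j^*K=U$.

\emph{The algebra $A$.} Choose a basis $v_1,\dots,v_m$ of $H^0V$ that contains the unit of the summand $C$. It defines a triangle
\[
X'\to K^m\xrightarrow{\rho}X\to X'[1]
\]
such that every map $K\to X$ factors through $\rho$. We check that the compact generator $K\oplus X'$ is tilting.
\begin{itemize}
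\item $\Hom^n(K,X')$ vanishes for $n\ne0,1$. It vanishes for $n=1$ by the choice of $\rho$.
\item $\Hom^n(X',K)$ vanishes for $n\ne-1,0$. For $n=-1$ it is the kernel of the map $u\mapsto(u\otimes v_i)_i$ on $U$, which is injective.
\item $\Hom^n(X',X)$ vanishes for $n\neq-1,0$. Hence $\Hom^n(X',X')$ vanishes for $n\ne0,1$. Every map $X'\to X$ factors through $X'\to K^m$, and then through $\rho$. So it vanishes for $n=1$ as well.
\end{itemize}
Put $A=\End(K\oplus X')$. Then $\cd(A)\simeq\cd(\Pi)$ by \cite{Keller}, and $A$ has two simple modules by (F3).

\emph{The obstruction.} Tilting complexes over the local algebras $k$ and $C$ are shifted progenerators \cite{RZ}. Suppose that the recollement is equivalent to a stratifying one. Then Theorem \ref{A} provides an integer $r$ such that
\[
H^nG(C)=0\text{ for }n<r,\qquad H^nG(DC)=0\text{ for }n>r+1 .
\]
The object $K$ satisfies (G2), so we can use \eqref{les}. It gives $H^{-1}G(C)\cong H^{-1}V\ne0$, whence $r\le-1$. On the other hand, the map $h^0(Z)=Z\otimes_CH^0V\to\Hom_C(U,Z)$ is zero for every module $Z$, because $VU=0$. So $\Hom_C(U,DC)\neq0$ embeds into $H^1G(DC)$, whence $r\ge0$. This is a contradiction.
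\end{proof}

\begin{rem}
The point of the construction is that tensoring with $U$ makes the lowest cohomology of $V$ disappear. This was suggested by the asymmetric resolutions of Jorgensen and \c Sega \cite{JS}. By Theorem \ref{B}, the exceptional two-term complex $X$ over $A$ is not a summand of any tilting complex.
\end{rem}

\subsection{No stratifying ideal in the derived equivalence class}

\begin{thm}\label{D}
There is a $k$-algebra $A$ of dimension $38$ and global dimension $6$, with three simple modules, such that:
\begin{itemize}
\item[(1)] There is a non-trivial recollement $(R)$ in which $C=k$ and $j_!(C)$ is projective.
\item[(2)] No ring derived equivalent to $A$ has a stratifying ideal other than zero and the ring itself.
\end{itemize}
In particular, $A$ is not derived simple, but none of its non-trivial recollements is equivalent to a stratifying one.
\end{thm}

The number three is optimal over algebraically closed fields. Indeed, an algebra of finite global dimension with two simple modules is then either derived simple or derived equivalent to a quasi-hereditary algebra, by a theorem of Liu and Yang \cite{LY}.

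The algebra is defined by ordering arrows, in the manner of Green's algebras \cite{Green,LY}. Take the quiver with vertices $1,2,3$ and the following ten arrows.
\[
\begin{array}{c|cccccccc}
\text{arrow}&y_2&y_3&c&b&u&v&x_0&x_1,x_2,x_3\\\hline
&1\to2&1\to3&2\to3&3\to2&2\to1&1\to3&2\to1&3\to1\\
\text{rank}&1&1&2&3&4&5&6&6
\end{array}
\]
Paths are composed from left to right. The relations of $A$ are the paths $\alpha\beta$ in which $\alpha$ has smaller rank than $\beta$. So $A$ has a basis of paths along which the rank decreases. The non-zero paths of length two are $bc$, $vb$, $uy_j$, $x_iv$ and $x_iy_j$. We write $S_i$, $P_i$ and $I_i$ for the simple, projective and injective modules.

The syzygy of $\alpha A$ is the direct sum of the modules $\beta A$ for which $\alpha\beta$ is a relation. So the global dimension is at most $6$, and the sequence $y_2,c,b,u,v,x_1$ shows that it equals $6$. Let $\nu=-\lten_ADA$ be the Serre functor of $\cd^b(\operatorname{mod}A)$.

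The module $P_1$ has basis $e_1,y_2,y_3,v,vb,vbc$. The dimension vectors of $P_1,P_2,P_3$ are
\[
(1,2,3),\qquad(2,4,5),\qquad(3,7,11).
\]
Thus the Cartan matrix has determinant $1$. For a module $E$ of class $\sum z_i[P_i]$, the Euler form is
\begin{equation}\label{euler}
\chi(E,E)=(z_1+2z_2+3z_3)^2+2z_3^2=(\dim Ee_1)^2+2z_3^2 .
\end{equation}

The projective module $P_1$ has endomorphism ring $k$. For $i=2,3$, let $Q_i$ be the cone of the multiplication map $e_iAe_1\otimes_kP_1\to P_i$. These two objects are compact generators of $P_1^\perp$, and
\begin{equation}\label{rep}
\Hom^n(Q_i,Y)=H^n(Y)e_i\qquad\text{for }Y\in P_1^\perp.
\end{equation}
Here $Q_3$ is the module with basis $e_3,b,bc$. The cohomology of $Q_2$ consists of $H^0Q_2$, with basis $e_2,c$, and $H^{-1}Q_2=u\otimes vA\cong Q_3$.

\begin{lem}\label{tilt}
The category $P_1^\perp$ has a tilting object.
\end{lem}

\begin{proof}
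Let $L$ be the cocone of the map $Q_3\to Q_2$ given by left multiplication with $c$. Then $H^1L=S_2$, and there is an exact sequence $0\to Q_3\to H^0L\to\langle b,bc\rangle\to0$. There is no other cohomology. By \eqref{rep}, $\Hom^*(Q_3,Q_3\oplus L)$ is concentrated in degree $0$. For $Y\in P_1^\perp$ there is an exact sequence
\[
H^n(Y)e_2\xrightarrow{\cdot c}H^n(Y)e_3\to\Hom^n(L,Y)\to H^{n+1}(Y)e_2\xrightarrow{\cdot c}H^{n+1}(Y)e_3 .
\]
Take $Y=Q_3\oplus L$. Then $Y$ has cohomology in degrees $0$ and $1$ only, $H^1(Y)e_3=0$, and $c$ acts injectively on $H^0(Y)e_2$. So $\Hom^*(L,Y)$ is concentrated in degree $0$ too, and $Y$ is tilting.
\end{proof}

Let $\cb=P_1^\perp\cap\cd^b(\operatorname{mod}A)$. It consists of the complexes whose cohomology has only the composition factors $S_2$ and $S_3$. By Lemma \ref{tilt} and (F3), it is the bounded derived category of an algebra of finite global dimension. So it has a Serre functor $\nu_\cb$. Let $\theta\colon P_1\to I_1$ be a non-zero map. Its cocone $N\in\cb$ is the complex $[P_1\to I_1]$ in degrees $0$ and $1$.

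\begin{lem}\label{split}
For $j=2,3$, both $S_j$ and $S_j[-1]$ are direct summands of $N$.
\end{lem}

\begin{proof}
Put $\eta=\theta(e_1)$. Enlarge $I_1$ by a basis vector $w$ at vertex $j$, killed by all arrows, and redefine $\eta y_j=w$. This gives a module $I'$, because no relation ends in $y_j$. The map $P_1\to I'$ with $e_1\mapsto\eta$ induces a chain map $N\to[I'\to I_1]\simeq S_j$. It is a retraction of the inclusion $S_j=y_jA\to N$.

Next, choose an arrow $x_i\colon j\to1$. Enlarge $P_1$ by a basis vector $w$ at vertex $j$ with $wx_i=e_1$, killed by all other arrows. This gives a module $P'$, because no relation starts with $x_i$. An extension $P'\to I_1$ of $\theta$ induces a map $S_j[-1]\simeq[P_1\to P']\to N$, which is non-zero on $H^1$. The module $H^1N=I_1/\operatorname{soc}I_1$ is semisimple, since non-zero paths ending in $1$ have length at most one. So this map splits too.
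\end{proof}

\begin{lem}\label{mod}
An exceptional finite dimensional $A$-module $E$ with $\End(E)=k$ is isomorphic to $P_1$ or to $I_1=\nu P_1$.
\end{lem}

\begin{proof}
By \eqref{euler}, $\dim Ee_1=1$. So $\theta$ factors as $P_1\xrightarrow{\varphi}E\xrightarrow{\psi}I_1$, with both maps bijective at vertex $1$. Let $Y$ and $Y'$ be the cocones of $\varphi$ and $\psi$. They lie in $\cb$ and have cohomology in degrees $0$ and $1$. The octahedral axiom gives a triangle $Y\to N\to Y'\to Y[1]$.

The map $\Hom^*(E,\psi)$ is an isomorphism between one-dimensional spaces, so $\Hom^*(E,Y')=0$. Also $\Hom^*(P_1,Y')=0$. Hence
\begin{equation}\label{orth}
\Hom^*(Y,Y')=0 .
\end{equation}
For $j=2,3$, Lemma \ref{split} provides composites $S_j\to N\to Y'$ and $Y\to N\to S_j[-1]$. If both were non-zero, then $S_j$ would be a submodule of $H^0Y'$ and a quotient of $H^1Y$. This would give a non-zero map $Y[1]\to Y'$, contrary to \eqref{orth}. So $S_j$ is a summand of $Y$, or $S_j[-1]$ is a summand of $Y'$.

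Both $\Ext^1_A(S_2,S_3)$ and $\Ext^1_A(S_3,S_2)$ are non-zero. By \eqref{orth}, the same alternative therefore holds for $j=2$ and $j=3$. As $S_2\oplus S_3$ generates $\cb$, \eqref{orth} now forces $Y'=0$ or $Y=0$.
\end{proof}

The next lemma reduces complexes to modules.

\begin{lem}\label{pingpong}
Let $0\neq E\in\cd^b(\operatorname{mod}A)$ satisfy $\Hom^n(E,E)=0=\Hom^{-n}(\nu E,E)$ for all $n>0$. Then $\nu^mE$ is a shifted module for some $m\in\mathbb Z$.
\end{lem}

\begin{proof}
Put $E_m=\nu^mE$. Let $r_m\le s_m$ be the lowest and the highest degree in which $E_m$ has cohomology. Let $\Top_m$ be the set of vertices in the top of $H^{s_m}E_m$, and $\Soc_m$ the set of vertices in the socle of $H^{r_m}E_m$. We have $s_{m+1}\le s_m$ and $r_{m+1}\le r_m$, and
\[
H^{s_m}E_{m+1}=H^{s_m}E_m\otimes_ADA,\qquad H^{r_m}E_{m-1}=\Hom_A(DA,H^{r_m}E_m).
\]

Let $J$ be the radical of $A$. Then $\Hom_A(DA,S_j)\cong\{z\in e_jA\mid Jz=0\}$. For $j=1$ this module is zero, since left multiplication by $x_0$ is injective on $e_1A$. For $j=2,3$ it contains $S_2\oplus S_3$, spanned by paths $x_iy_2$ and $x_iy_3$. Moreover $S_1\otimes_ADA=D\Hom_A(S_1,A)=0$, since right multiplication by $y_2$ is injective on $Ae_1$. By adjunction we obtain:
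\begin{itemize}
\item[(i)] If $\Top_m\ne\{1\}$, then $s_{m+1}=s_m$ and $2,3\in\Top_{m+1}$.
\item[(ii)] If $1\in\Top_{m+1}$, then $s_{m+1}<s_m$.
\item[(iii)] If $\Soc_m\neq\{1\}$, then $r_{m-1}=r_m$.
\item[(iv)] If $1\in\Soc_{m-1}$, then $r_{m-1}>r_m$.
\end{itemize}

Suppose that $r_m<s_m$ for all $m$. If $\Top_m$ meets $\Soc_l$, then $\Hom^{r_l-s_m}(E_m,E_l)\ne0$. For $l=m+1$ this space is dual to $\Hom^{s_m-r_{m+1}}(E,E)$, which is zero. Hence:
\begin{itemize}
\item[(v)] $\Top_m\cap\Soc_{m+1}=\emptyset$.
\end{itemize}
If $\Top_m\ne\{1\}$ and $\Soc_m\ne\{1\}$, then (i) gives $\Hom^{r_m-s_m}(E_{m+1},E_m)\ne0$, against the assumption. Hence:
\begin{itemize}
\item[(vi)] $\Top_m=\{1\}$ or $\Soc_m=\{1\}$.
\end{itemize}

Assume that $\Top_m=\{1\}$ for some $m$. Then $\Soc_{m+1}\neq\{1\}$ by (v), so $\Top_{m+1}=\{1\}$ by (vi). By (ii) and (iii), $s_{m+1}<s_m$ and $r_{m+1}=r_m$. This can be repeated indefinitely, which is absurd.

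So $\Top_m\ne\{1\}$ and $\Soc_m=\{1\}$ for all $m$. By (i) and (iv), $s_m$ is constant while $r_m\to\infty$ for $m\to-\infty$. This is absurd too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Statement (1) follows from Lemma \ref{tilt} and (F2).

For (2), let $A'$ be derived equivalent to $A$, with a non-trivial stratifying ideal $A'eA'$. Then $A'$ is the endomorphism algebra of a tilting complex, and we identify $\cd^b(\operatorname{mod}A')$ with $\cd^b(\operatorname{mod}A)$ by a $k$-linear equivalence. By (F3), $B'=A'/A'eA'$ and $C'=eA'e$ have finite global dimension, and one of them has a single simple module. That algebra is therefore simple artinian.

If $C'$ is simple, let $E$ be an indecomposable summand of $eA'$. If $B'$ is simple, let $E$ be the simple $B'$-module. In both cases $E$ is an exceptional $A'$-module, and $\End(E)$ is a division algebra. The class of $E$ belongs to a basis of the Grothendieck group, and $\chi$ is unimodular. So $\chi(E,-)$ takes the value $1$. Its values are divisible by $\dim\End(E)$, so $\End(E)=k$.

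As $E$ is an $A'$-module, $\nu E$ has no cohomology over $A'$ in positive degrees. Thus $\Hom^{<0}(\nu E,E)=0$. By Lemmas \ref{pingpong} and \ref{mod}, $E$ lies in the orbit of $P_1$ under $\nu$ and $[1]$. Changing the identification by these auto-equivalences, we may assume that $E=P_1$ if $C'$ is simple, and $E=I_1$ if $B'$ is simple.

\emph{Claim.} There is an algebra $\Lambda$ and an identification $\cb=\cd^b(\operatorname{mod}\Lambda)$ such that $N\in\cd^{\ge0}(\Lambda)$ and $\nu_\cb N\in\cd^{\le1}(\Lambda)$.

Suppose that $C'$ is simple. Then $\cb=\cd^b(\operatorname{mod}B')$, and we take $\Lambda=B'$. The objects $P_1=E$ and $I_1=\nu E$ are a projective and an injective $A'$-module. So $N$ has cohomology over $B'$ in degrees $0$ and $1$ only. Since $\nu_\cb$ preserves $\cd^{\le1}(B')$, the claim follows.

Suppose that $B'$ is simple. Then $\cb$ is the left perpendicular category of $E=I_1$, so $\cb=j_!\cd^b(\operatorname{mod}C')$. We take $\Lambda=C'$. The triangle $P_1\to I_1\to N[1]$ gives $\Hom^n(E,Y)=\Hom^{n-1}(N,Y)$ for $Y\in\cb$. The stratifying recollement satisfies (G1), by Proposition \ref{glue}. So $\Lambda\in\cx$ and $D\Lambda\in\cy$, that is,
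\begin{align*}
DH^{1-n}(\nu_\cb N)&=\Hom^{n-1}(N,\Lambda)=0&&\text{for }n<0,\\
DH^{1-n}(N)&=\Hom^{n-1}(N,D\Lambda)=0&&\text{for }n>1.
\end{align*}
This proves the claim.

Put $S=S_2\oplus S_3$. By Lemma \ref{split} and the claim, $S\in\cd^{\ge0}(\Lambda)$ and $\nu_\cb S\in\cd^{\le0}(\Lambda)$. Hence $\Hom^{-1}(\nu_\cb S,S)=0$.

Now compute cohomology over $A$ instead. By \eqref{rep} and Serre duality,
\[
H^n(\nu_\cb S)e_i\cong D\Hom^{-n}(S,Q_i)\qquad\text{for }i=2,3.
\]
This vanishes for $n>1$. For $n=1$ and $i=2$ it is dual to $\Hom_A(S,H^{-1}Q_2)\ne0$. So $H^1(\nu_\cb S)$ is the highest cohomology of $\nu_\cb S$, and it has a non-zero map to $S$. Therefore $\Hom^{-1}(\nu_\cb S,S)\ne0$, a contradiction.
\end{proof}

\begin{rem}
Two possible refinements of Theorem \ref{D} are not decided here. One is whether two simple modules suffice when infinite global dimension is allowed. The other is whether an algebra of finite global dimension can have non-trivial recollements, none of which is equivalent to one induced by a homological epimorphism.
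\end{rem}

\end{document}
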